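\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\FS}{\mathfrak{S}}

\begin{document}

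\title[Dade's ordinary and projective conjectures]{Dade's ordinary conjecture implies Dade's projective conjecture for $p\geq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dade's ordinary and projective conjectures are proved to be equivalent at every prime $p\geq5$. At the primes $2$ and $3$ we obtain a restriction on the components of a minimal counterexample.
\end{abstract}

\maketitle

The Alperin--McKay conjecture was derived by Dade from his projective conjecture \cite[15.5]{D94}, and by Kessar and Linckelmann \cite{KL} from the formally weaker ordinary conjecture \cite[6.3]{D92}. The group version of the latter implication is due to Navarro \cite[Theorem 9.27]{Na}. The way in which \cite{KL} removes central $p$-subgroups is particular to characters of height zero. On the side of the inductive conditions, Sp\"ath \cite{Sp} reduced the projective conjecture to her character triple conjecture, and Rossi \cite{Ro1} deduced the inductive Alperin--McKay condition from that conjecture. The Alperin--McKay conjecture is now known for $p=2$ \cite{Ru}, and a proof of Alperin's weight conjecture is given in \cite{Op}; neither result is used here. We show that for $p\geq5$ the hypothesis of \cite{KL} yields the whole projective conjecture, in all heights and for all central characters.

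\begin{thm}\label{main}
Let $p\geq5$ be a prime. If Dade's ordinary conjecture is true for the $p$-blocks of all finite groups, then so is Dade's projective conjecture.
\end{thm}

The projective conjecture is equivalent to Robinson's ordinary weight conjecture \cite{Ea}, and it implies one inequality in the conjecture of Eaton and Moret\'o \cite{EM}. Besides the Alperin--McKay conjecture we therefore get the following.

\begin{cor}
Under the hypotheses of Theorem \ref{main}, every $p$-block satisfies the ordinary weight conjecture, and its least positive character height is at least that of its defect groups.
\end{cor}

The first half of the argument works for all primes.

\begin{thm}\label{allp}
Let $p$ be any prime, and assume Dade's ordinary conjecture for all $p$-blocks. Let $X$ be a counterexample to the projective conjecture at $p$, chosen to minimise first $|X:Z(X)|$ and then $|X|$. Then the centre of every component of $X$ has order divisible by $p$.
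\end{thm}

The proof starts from the reduction of Eaton and Robinson \cite{ER} and handles alternating sums in the Burnside ring, following Th\'evenaz \cite{Th}. The new step in Theorem \ref{allp} is to read Dade's sum as a value of a positive semidefinite form, and to see that the ordinary conjecture for a fibre product provides a null vector. For $p\geq5$ this leaves the special linear and unitary groups, which are treated directly. The classification of finite simple groups enters through the solvability of outer automorphism groups and the list of Schur multipliers \cite{GLS}.

Let $\CO$ be the valuation ring of $\overline{\mathbb Q}_p$ and $k$ its residue field. A \emph{twisted group} is a finite group $Y$ with a class $\alpha=\alpha_p\alpha_{p'}$ in $H^2(Y)=H^2(Y,\overline{\mathbb Q}_p^{\times})$, represented by a cocycle whose values are roots of unity. Subgroups carry the restricted class. Characters and blocks are those of the twisted group algebra; note that $k_\alpha Y$ depends only on $\alpha_{p'}$. For $\chi\in\Irr(Y)$ define $d(\chi)$ by $p^{d(\chi)}=|Y|_p/\chi(1)_p$. For a central idempotent $e$ of $k_\alpha Y$ put
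$$\bk(Y,e)=\sum_{\chi\in\Irr(Y,e)}x^{d(\chi)}\in\mathbb Z[x].$$
We omit $e$ if $e=1$, write $\bk(Y;\alpha)$ to display the class, and append ``$|\theta$'' to count only the characters above $\theta$. If $C\trianglelefteq Y$ and $\theta\in\Irr(C)$, then $\bk(Y|\theta)=x^{d(\theta)}\bk(Y_\theta/C;\alpha_\theta)$, where $\alpha_\theta$ is the \emph{Clifford class} of $\theta$. We use freely that central idempotents are supported on $p$-regular elements.

If a finite group acts on a poset $\CP$, let $\St(\CP)$ be the element of its Burnside ring obtained by counting each chain $\tau$, including the empty one, with the sign $(-1)^{|\tau|}$, where $|\tau|$ is the number of terms. It is invariant under equivariant homotopy equivalence and is zero for an equivariantly contractible poset. For a group $C$ let $\St(C)$ be $\St$ of the poset of nontrivial elementary abelian $p$-subgroups of $C$. We have $\St(C\times C')=\St(C)\St(C')$, and $\St(C)=0$ if $O_p(C)\neq1$. The number of fixed points of $J\leq C$ on $\St(C)$ is zero if $O_p(J)\neq1$. Let $Q_\tau$ be the largest term of a chain $\tau$, with $Q_\emptyset=1$. If $C_0\leq C$ are normal in $Y^+$, then
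\begin{equation}\label{split}
\St(C)=\sum_\tau(-1)^{|\tau|}\Ind_{Y^+_\tau}^{Y^+}\St(C_{C_0}(Q_\tau)),
\end{equation}
where $\tau$ runs over the orbits of chains with $Q_\tau\cap C_0=1$. Indeed, $R\mapsto R\cap C_0$ is a homotopy equivalence from the poset of those $R>Q_\tau$ which meet $C_0$ nontrivially to the poset defining $\St(C_{C_0}(Q_\tau))$.

We shall work in the following setting.
\begin{itemize}
\item[$(*)$] $Y$ is a twisted group contained in a finite group $Y^+$ to which $\alpha_{p'}$ has been extended, $C_0\leq Y$ is normal in $Y^+$, and $e$ is a $Y^+$-stable central idempotent of $k_\alpha C_0$.
\end{itemize}
For a point $s$ of a finite $Y^+$-set $\Omega$, let $e_s$ be the unique idempotent among the powers of the truncation of $e$ to $Y^+_s$. Put
$$\bk_e(\Omega)=\sum_{s\in\Omega/Y}\bk(Y_s,e_s),$$
and extend linearly to the Burnside ring. If $Y^+_s$ has a normal $p$-subgroup $Q$ and contains $C_{C_0}(Q)$, then $e_s=\Br_Q(e)$, since the truncation differs from $\Br_Q(e)$ by a nilpotent central element. By \cite[\S3]{KR}, the projective conjecture says that $\bk_e(\St(Y))=0$ whenever $Y^+=Y=C_0$ and $e$ is a block of positive defect. The ordinary conjecture is the case $\alpha=1$; passing to a central extension, it covers the case $\alpha_p=1$.

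From now on we assume the ordinary conjecture at $p$ and suppose that the projective conjecture fails. Let $X$ be as in Theorem \ref{allp}. Then $G=X/Z(X)$ is a twisted group with a block $B$ of positive defect such that $\bk_B(\St(G))\neq0$, and no twisted group of smaller order has such a block.

We need one observation in the setting $(*)$. Let $b$ be a block of $C_0$ stable under a $p$-subgroup $Q$ with $Q\cap C_0=1$. Then
\begin{equation}\label{posdef}
\text{if $b$ has positive defect, so does every block of $C_{C_0}(Q)$ in $\Br_Q(b)$.}
\end{equation}
Otherwise Brauer's first main theorem would make $Q$ a defect group of $b$ in $C_0Q$, and $Q\cap C_0=1$ a defect group in $C_0$. The next lemma is a variant of cancellation results in \cite{ER} and \cite{Sp}, in which the chains need not lie in $Y$.

\begin{lem}\label{relative}
In the setting $(*)$, let $|Y|<|G|$, and let $C\geq C_0$ be a normal subgroup of $Y^+$ such that $C/C_0$ is a $p$-group. If all blocks of $C$ in $e$ have positive defect, then $\bk_e(\St(C))=0$.
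\end{lem}

\begin{proof}
We use induction on $|Y|$ and then on $|C|$. We may take $C_0=O^p(C)$.

Suppose first that $C=C_0$, so that we may take $Y^+=Y$. If $O_p(Y)=1$, apply \eqref{split} to the pair $C\leq Y$. We have $\bk_e(\St(Y))=0$, and the terms with $\tau\neq\emptyset$ vanish by \eqref{posdef} and induction. The remaining term is $\bk_e(\St(C))$. If $O_p(Y)\neq1$, let $Q$ be a minimal normal $p$-subgroup. Either $Q\leq C$ and $\St(C)=0$, or $Q\cap C=1$. In the second case $Q$ and $C$ commute in the twisted group algebra, because $C=O^p(C)$. By Clifford theory over the characters $\mu\in\Irr(Q)$, our sum is then a combination of sums of the same kind for the groups $Y_\mu/Q$, and these vanish by induction.

Now let $C>C_0$ and apply \eqref{split}. By induction, the blocks of $C_{C_0}(Q_\tau)$ of positive defect contribute nothing. There remains the sum of $(-1)^{|\tau|}\bk(Y_{\tau,\theta}|\theta)$ over the $Y$-orbits of pairs $(\tau,\theta)$, where $\theta$ is a block of defect zero of $C_{C_0}(Q_\tau)$ in $\Br_{Q_\tau}(e)$, identified with its character. By \eqref{posdef}, $\theta=\Br_{Q_\tau}(b)$ for a block $b$ of $C_0$ of defect zero. Its stabiliser is $C_b=C_0\rtimes D$ with $D$ a defect group, and $D\neq1$ by hypothesis. The $C_0$-orbits of pairs belonging to $b$ correspond to the chains $\bar\tau$ in $C_b/C_0$.

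We claim that $b$ and $\theta$ have the same Clifford class on
$$Y_{b,\bar\tau}/C_0\cong Y_{\tau,\theta}/C_{C_0}(Q_\tau).$$
The $p'$-parts are the Clifford classes of the simple modules over $k$, which are defined on $Y^+_{b,\bar\tau}/C_0$. They agree by Dade's theorem that the Dade--Glauberman--Nagao correspondence preserves Clifford classes (\cite{D80}; see also \cite[\S4]{NT}). For the $p$-parts, let $R/C_0$ be a Sylow $p$-subgroup of $Y_{b,\bar\tau}/C_0$. Take a defect group $D_1\geq Q_\tau$ of $b$ in $RQ_\tau$. Then $D_2=D_1\cap R$ complements $C_0$ in $R$ and fixes $\tau$, and both $\Br_{D_2}(b)$ and $\Br_{D_2}(\theta)$ are nonzero. So each of the two matrix algebras has a $D_2$-fixed idempotent of rank prime to $p$, namely the image of a primitive local idempotent for a finite central extension. The action of $D_2$ on either algebra therefore comes from an ordinary representation, and both classes restrict to $\alpha$ on $D_2$.

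Thus $b$ contributes $\sum_{\bar\tau}(-1)^{|\bar\tau|}\bk(Y_{b,\bar\tau}|b)$. This is zero, since $\St(C_b/C_0)=0$.
\end{proof}

A \emph{twisted $A$-set} is a finite $A$-set $\Omega$ with classes $\alpha_s\in H^2(A_s)$, for $s\in\Omega$, which are compatible with conjugation. On real linear combinations of twisted $A$-sets define a symmetric bilinear form by
$$\langle\Omega,\Omega'\rangle=\sum_{(s,s')\in(\Omega\times\Omega')/A}\bk(A_s\cap A_{s'};\alpha_s\alpha_{s'}^{-1}).$$

\begin{lem}\label{positive}
If $|A|<|G|$, then this form is positive semidefinite for all sufficiently large real values of $x$.
\end{lem}

\begin{proof}
Define polynomials $a(J,\alpha)$ recursively by $|J|\,\bk(J;\alpha)=\sum_{J'\leq J}a(J',\alpha)$. For a virtual $J$-set $\Omega$ we then have
\begin{equation}\label{marks}
|J|\,\bk_1(\Omega)=\sum_{J'\leq J}|\Omega^{J'}|\,a(J',\alpha).
\end{equation}

We first show by induction that $a(J,\alpha)=0$ if $|J|<|G|$ and $J$ has no normal Sylow $p$-subgroup. Let $Q=O_p(J)$. If $Q\neq1$, take the rational virtual $J/Q$-set $\Omega$ with one fixed point for $J/Q$ and none for its proper subgroups. By \eqref{marks} and induction, $|J|\bk_1(\Omega)=a(J,\alpha)$. By Clifford theory, $|J/Q|\bk_1(\Omega)$ is the sum of $x^{d(\mu)}a(J/Q,\alpha_\mu)$ over the $J$-stable $\mu\in\Irr(Q)$, and this is zero by induction.

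If $Q=1$, take $\Omega=\St(J)$. The projective conjecture for $J$ shows that the left side of \eqref{marks} is constant. On the right, the only proper subgroups which contribute are $p'$-groups, and their terms are constant. Hence $a(J,\alpha)$ is constant. At $x=1$, the number $|J|\bk(J;\alpha)$ is the sum of $\alpha[g,h]=\alpha(g,h)/\alpha(h,g)$ over the commuting pairs in $J$. So $a(J,\alpha)$ is the same sum over the commuting pairs which generate $J$, and there are none.

Now let $J$ have a normal Sylow $p$-subgroup $P$. Let $\kappa(J,\alpha_p)=|P|\sum_\mu x^{d(\mu)}$, summed over the $J$-stable $\mu\in\Irr(P)$. Define $\kappa'$ recursively by $\kappa(J,\alpha_p)=\sum_{J'P=J}\kappa'(J',\alpha_p)$. The class $\alpha_{p'}$ descends to $J/P$ and gives the Clifford class of each $\mu\in\Irr(P)$. Consequently
$$|J|\,\bk(J;\alpha)=\sum_{(g,h)}\alpha_{p'}[g,h]\,\kappa(P\langle g,h\rangle,\alpha_p),$$
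where $(g,h)$ runs over the commuting pairs in $J/P$. It follows that
$$a(J,\alpha)=\kappa'(J,\alpha_p)\sum_{\langle g,h\rangle=J/P}\alpha_{p'}[g,h],$$
again with commuting pairs. Write $|P|=p^c$. The polynomial $\kappa'(J,1)$ has degree $c$ and positive leading coefficient. If $\alpha_p\neq1$, then $\kappa'(J,\alpha_p)$ has smaller degree, as $P$ has no linear character for this class. Also $\kappa'(J,\alpha_p^{-1})=\kappa'(J,\alpha_p)$. So for large $x$ all Fourier coefficients of $\kappa'(J,-)$ on $H^2(J)_p$ are positive.

For all $J\leq A$ and large $x$ we may therefore write $a(J,\alpha)=\sum_\eta a_{J,\eta}\,\eta(\alpha)$ with $a_{J,\eta}\geq0$, where $\eta$ runs over the linear characters of $H^2(J)$. If $\Omega$ carries $A$-invariant real weights $w_s$, then
\[
|A|\,\langle\Omega,\Omega\rangle=\sum_{J\leq A}\sum_\eta a_{J,\eta}\Bigl|\sum_{s\in\Omega^J}w_s\,\eta(\alpha_s)\Bigr|^2\geq0.\qedhere
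\]
\end{proof}

By \cite[Theorem 1]{ER}, we have $F(X)=Z(X)$, the components of $X$ form one conjugacy class, and the blocks of $E(X)$ covered by $B$ have noncentral defect groups. Thus $G$ has a unique minimal normal subgroup $N=S^r$, with $S$ nonabelian simple, and $B$ covers a block of $N$ of positive defect. The Fong--Reynolds correspondence preserves Dade's sum, so every block of a normal subgroup which is covered by $B$ is $G$-stable.

Let $G_0$ be the kernel of the action of $G$ on the simple factors of $N$. Then $G_0/N$ is solvable. Put $K/N=O_{p'}(G_0/N)$, and let $e$ be the block of $K$ covered by $B$. The following proposition proves Theorem \ref{allp}.

\begin{pro}\label{square}
We have $B=e$ and $\bk_e(\St(K))\neq0$. The class $\alpha_p$ is nontrivial on each simple factor of $N$.
\end{pro}

\begin{proof}
Let $P/K=O_p(G_0/K)$. Then $e$ is a block of $P$, with a defect group $D$ such that $DK=P$. As $D$ meets every factor of $N$ nontrivially, $C_G(D)\leq G_0$. The Hall--Higman lemma now gives $C_G(D)\leq P$. So only one block of $G$ covers $e$, that is, $B=e$. By \eqref{split}, \eqref{posdef} and Lemma \ref{relative}, we get $\bk_e(\St(K))=\bk_e(\St(G))\neq0$.

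Suppose that $\alpha_p$ is trivial on one factor, and hence on $N$. Since $N$ is perfect and $K/N$ is a $p'$-group, $\alpha_p$ is inflated from a class $\beta$ on $A=G/K$. Give $G$ the class $\alpha_{p'}$ for the moment. Let $\Delta$ be the set of $K$-orbits of pairs $(\sigma,\theta)$, with $\sigma$ a chain in $K$ and $\theta\in\Irr(K_\sigma,e_\sigma)$. The Clifford classes make $\Delta$ a twisted $A$-set, and we give it the weights $(-1)^{|\sigma|}x^{d(\theta)}$. The sum $\bk_e(\St(K))$ for the original class $\alpha$ is $\langle\Delta,\beta^{-1}\rangle$, where $\beta^{-1}$ stands for a twisted point. By Lemma \ref{positive} and the Cauchy--Schwarz inequality, we have a contradiction once we show that $\langle\Delta,\Delta\rangle=0$.

Let $G_2=G\times_AG$, with the class $(\alpha_{p'},\alpha_{p'}^{-1})$, and let $e_2=e\otimes e^*$, where $e^*$ is the contragredient block. Then
$$\langle\Delta,\Delta\rangle=\bk_{e_2}(\St(K\times K)).$$
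The ordinary conjecture gives $\bk_{e_2}(\St(G_2))=0$. So it suffices to show that the terms with $\tau\neq\emptyset$ vanish when \eqref{split} is applied to $K\times K\leq G_2$.

The two projections $Q_1,Q_2$ of $Q_\tau$ are nontrivial and meet $K$ trivially. The term of $\tau$ is formed with $\St(C_K(Q_1))\St(C_K(Q_2))$. Fix a chain $\sigma$ in $C_K(Q_2)$ and a character $\theta$ of $C_K(Q_2)_\sigma$. Clifford theory over $\theta$ turns the sum over the chains in $C_K(Q_1)$ into a sum for the twisted group $(G_2)_{\tau,\sigma,\theta}/C_K(Q_2)_\sigma$. This group embeds in $N_G(Q_1)<G$, so the sum is zero by \eqref{posdef} and Lemma \ref{relative}.
\end{proof}

For the rest of the proof let $p\geq5$. By Proposition \ref{square}, $p$ divides the order of the Schur multiplier of $S$. Hence $S=\PSL_n(v)$ with $p$ dividing both $n$ and $v-1$, and the universal cover of $S$ is $\SL_n(v)$. Here $v=\pm q$, and negative values denote unitary groups. Put
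$$H=\GL_n(v)^r,\qquad H_0=\SL_n(v)^r,\qquad H_1/H_0=O_p(H/H_0).$$
For $L\leq H$ write $L_i=L\cap H_i$. The class $\alpha|_N$ is given by a $G$-stable linear character $\lambda$ of $Z(H_0)$. We identify the factors of $N$ by elements of $G$, so that the $r$ components of $\lambda$ are equal. Their $p$-part is nontrivial.

For $u=\pm q_0$, with $q_0$ a power of the defining characteristic, let $F_u$ raise matrix entries to the power $q_0$, followed by transposition and inversion if $u<0$. If $F_u$ fixes the $p$-part of $\lambda$, then $u\equiv1\pmod p$. Since this excludes $u=-1$, all such integers are powers of a single $u$. Write $v=u^f$, and let $E$ be the cyclic group of order $f$ generated by $F_u$ on $\GL_n(v)$. Then
$$G\leq\BA/Z(H),\qquad\text{where }\BA=(\GL_n(v)\rtimes E)\wr\FS_r.$$
Bars denote images modulo $Z(H)$. Put $N^+=\bar H_1$, $K^+=KN^+$ and $G^+=GN^+$.

We check that $(*)$ holds with $(Y,Y^+,C_0)=(G,G^+,K)$. The $p'$-part of $E$ centralises $H_1/H_0$, so $N^+/N$ centralises $K/N$ and $K\trianglelefteq G^+$. As $N$ is perfect, there is an exact sequence
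$$0\to H^2(G/N,k^\times)\to H^2(G,k^\times)\to H^2(N,k^\times)^G\to H^3(G/N,k^\times).$$
Its first, third and fourth groups do not change if $G$ is replaced by $G^+$, so $\alpha_{p'}$ extends to $G^+$. Finally, by \cite{FS} the defect groups of $\GL_m(v)$ are Sylow $p$-subgroups of centralisers of semisimple elements. These centralisers contain maximal tori, so
\begin{equation}\label{det}
\text{each defect group of $\GL_m(v)$ maps onto $O_p(\GL_m(v)/\SL_m(v))$.}
\end{equation}
Hence the defect groups of $K^+$ map onto $K^+/K$, and $e$ is $G^+$-stable. Another application of \eqref{split}, \eqref{posdef} and Lemma \ref{relative} gives
\begin{equation}\label{nonzero}
\bk_e(\St(N^+))=\bk_e(\St(K^+))=\bk_e(\St(K))\neq0.
\end{equation}

We may compute $\St(N^+)$ from the poset $\CA$ of nontrivial elementary abelian $p$-subgroups of the form $V=V_1\times\dots\times V_r$ with $V_i\leq\PGL_n(v)$. Commutators of preimages define an alternating form on each $V_i$. Call $V$ \emph{isotropic} or \emph{nondegenerate} if all $V_i$ are, and let $\CI\subseteq\CA$ consist of the isotropic subgroups. Then
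\begin{equation}\label{moebius}
\St(N^+)=\St(\CI)-\sum_V\Ind_{G^+_V}^{G^+}\bigl(\St(\CI_{\leq V})\St(\CA_{>V})\bigr),
\end{equation}
where $V$ runs over the orbits of nondegenerate members of $\CA$. To see this, fix a subgroup $J$ and let $\mu$ be the M\"obius function of $\CA^J\cup\{1\}$. The sum of $\mu(1,I)\mu(V,W)$ over all $I\leq V\leq W$ with $I$ isotropic equals $\sum_I\mu(1,I)$. This proves \eqref{moebius} on $J$-fixed points if all $V\in\CA$ are admitted. If $V$ has a nontrivial radical, then multiplication by the radical contracts $\CI_{\leq V}$, and the term of $V$ is zero.

We shall show that $\bk_e$ vanishes on both parts of \eqref{moebius}. In both cases Clifford classes are compared by the following standard principle (cf.\ \cite{Ma}), whose hypothesis involves $\alpha$ only through $\lambda$.
\begin{itemize}
\item[$(\dagger)$] Let $T,T'\leq G$ normalise a group $R$ with $Z(H_0)\leq R\leq H_0$, and let $T\bar R=T'\bar R$. Let $\theta$ and $\theta'$ be stable irreducible characters of $T\cap\bar R$ and $T'\cap\bar R$. Suppose that $\theta\otimes\theta'^*$ extends to $\{(g,t)\in R\rtimes T':\bar gt\in T\}$. Then $\theta$ and $\theta'$ have the same Clifford class, and the bimodule induced from the extension gives a bijection $\Irr(T'|\theta')\to\Irr(T|\theta)$ which changes defects by $d(\theta)-d(\theta')$.
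\end{itemize}
Here a pair $(a,b)$ of elements of $R$ is identified with $(ab^{-1},\bar b)$.

We begin with $\St(\CI)$. Let $\CL$ be the poset of proper subgroups of $H$ which are centralisers of abelian $p$-subgroups. Each $L\in\CL\cup\{H\}$ is a Levi subgroup, is a product of groups $\GL_m(v^{p^j})$, and is the centraliser of $A_L=O_p(Z(L))$. The poset of abelian $p$-subgroups of $H$ properly containing $A_H$ retracts both onto $\{A_L:L\in\CL\}$ and onto a copy of $\CI$. So $\St(\CI)=\St(\CL)$. For a chain in $\CL$ with smallest term $L$, the associated idempotent is the truncation $e_L$ of $e$ to $C_K(A_L)$. For the empty chain we take $L=H$. Chains of Levi subgroups are used in a similar way by Rossi \cite{Ro2}.

A \emph{type} is a pair $\omega=(M,\varphi)$, where $M\in\CL\cup\{H\}$ and $\varphi$ is the restriction to $M_0$ of the linear character of $M$ dual to some $t\in A_M$. The type determines $t$ up to $A_H$. Put $H(\omega)=C_H(t)$. Its coroots are those annihilated by $\varphi$, so it depends equivariantly on $\omega$.

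Suppose that $L\cap H(\omega)=M$. Consider the characters of $L$ whose semisimple label has $p$-part $t$. Let $\CE(L_1,t)$ and $\CE(L_0,\omega)$ be the sets of their constituents on $L_1$ and on $L_0$. These restrictions are multiplicity free. The sets $\CE(L_0,\omega)$, with $\omega$ taken up to $L_0$-conjugacy, partition $\Irr(L_0)$.

Up to a central direct factor of order prime to $p$, the group $H_1$ consists of the rational points of a connected reductive group of type A whose centre has a component group of order prime to $p$: in each factor take the pairs $(g,c)$ with $\det g=c^{|v-1|_{p'}}$. Hence Lusztig induction is, up to sign, a defect preserving bijection
$$\CE(M_1,t)\to\CE(L_1,t),\qquad\mu\mapsto\theta_\mu,$$
and for large primes $\ell$ it is afforded by a single degree of $\ell$-adic cohomology \cite[\S11]{BR}. It commutes with multiplication by characters of $H_1/H_0$. It is independent of the parabolic subgroup \cite{Bo}, and so commutes with automorphisms. The same statements hold for $M$ and $L$.

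\begin{lem}\label{jordan}
Let $\tau$ be a chain in $\CL$ with smallest term $L$, and let $\omega=(M,\varphi)$ be a type with $L\cap H(\omega)=M$. Then
$$\bk\bigl(G_\tau,e_L\,|\,\CE(L_0,\omega)\bigr)=\bk\bigl(G_{\tau,\omega},e_M\,|\,\CE(M_0,\omega)\bigr).$$
\end{lem}

\begin{proof}
Put $P=C_{K^+}(A_L)$ and $P'=C_{K^+}(A_M)$. Modulo $L$, an element of $P$ acts on each factor of $L$ as a power of $F_u$ of order prime to $p$. Its exponent can be chosen divisible by a large power of $p$, so that it fixes all the roots of unity of $p$-power order which occur. Hence $P=\bar L_0P'$. In the same way $P'$ fixes the linear character dual to $t$, and $P'/\bar M_1$ is a $p'$-group.

Let $\mu\in\CE(M_1,t)$ lie over $\lambda$, and put $\theta=\theta_\mu$. No nontrivial character $\nu$ of $M_1/M_0$ satisfies $\mu\nu=\mu$. So $\theta\otimes\mu^*$ restricts to an irreducible character $\xi$ of
$$R_0=\{(l,m)\in L_1\times M_1:\det l=\det m\}.$$
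We regard $\xi$ as a character of the quotient $L_0\rtimes\bar M_1$ of $R_0$. Put $I=G^+_{\tau,\omega,\xi}$. The main task is to extend $\xi$ to $L_0\rtimes I$ in a way which respects blocks.

\smallskip
\emph{Step 1. If $\Pi/\bar M_1$ is a $p$-subgroup of $I/\bar M_1$, then $\xi$ extends to $L_0\rtimes\Pi$.}
Let $R_1$ consist of the $(l,m)\in L\times M$ for which $\det l/\det m$ has order prime to $p$. For $\tilde\mu\in\Irr(M|\mu)$ put $\psi=\theta_{\tilde\mu}\otimes\tilde\mu^*$. Then $\psi|_{R_1}$ is irreducible and contains $\xi$ exactly once. The number of these characters is prime to $p$, so we can choose $\psi|_{R_1}$ to be $\Pi$-stable. It is enough to extend it to the group $\mathcal R\leq\BA\times\BA$ generated by $R_1$ and the diagonal copy of the preimage of $\Pi$.

Extend $\det$ to $\BA$ by $\det(hc)=\det h$ for $h\in H$ and $c\in E\wr\FS_r$. By Lang's theorem in $\SL_n$, the group $L$ is conjugate under matrices of determinant $1$ to the group of fixed points of $wF_v$ on a block diagonal subgroup, where $w$ is a permutation of the blocks of $p$-power order. Therefore $N_\BA(L)=L\rtimes C_L$, where $C_L$ comes from block permutation matrices, powers of $F_u$ and permutations of the $r$ factors. All determinants in $C_L$ are $\pm1$. Moreover $C_L$ permutes the factors $\GL_m(v^{p^j})$ of $L$, and the stabiliser of a factor acts on it by powers of $F_u$. The same applies to $M$.

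Write an element of the preimage of $\Pi$ as $lc_L=mc_M$. Then $(l,m)\in R_1$, so the pairs $(c_L,c_M)$ form a complement to $R_1$ in $\mathcal R$, which is a $p$-group. Each of its elements multiplies $\psi$ by a unique linear character of $(L\times M)/R_1$. We must choose the corresponding intertwining operators multiplicatively.

By tensor induction it suffices to do so for a single factor $\Gamma=\GL_m(v^{p^j})$, a character $\psi'\in\Irr(\Gamma)$, and a $p$-group of pairs $(\nu,c)$ fixing $\psi'$, with $\nu$ a character of $\Gamma/\SL_m(v^{p^j})$ and $c\in\langle F_u\rangle$. Having odd order, each $c$ is a standard field automorphism. By \cite[Theorem 4.1]{CS}, the restriction of $\psi'$ to $\SL_m(v^{p^j})$ has a constituent which is fixed by every standard field automorphism preserving its $\Gamma$-orbit. All the intertwiners preserve the space of this constituent, and those with $c=1$ are scalar on it. The projective representation on this space thus factors through a cyclic group, and so can be linearised. This normalises the intertwiners as required.

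\smallskip
\emph{Step 2. If $\bar M_1\leq J\leq G^+_{\tau,\omega}$ and $J/\bar M_1$ is a $p'$-group, then $\xi$ extends to $L_0\rtimes J_\xi$.}
We use restriction of scalars, as in \cite{Di}. Write $H=\mathbf H^F$, where $\mathbf H=\GL_n^{rf}$ and $F$ is $F_u$ composed with a cyclic shift of each set of $f$ copies. Then $E$ acts by shifts, so $\BA$ acts on $\mathbf H$ by algebraic automorphisms commuting with $F$. Let $\mathbf L$ and $\mathbf M$ be the centralisers of $A_L$ and $A_M$ in $\mathbf H$.

The stabiliser in $J$ of one of the $rf$ copies acts on it by inner automorphisms, which multiply $t$ by scalars of $p$-power order. As $J/\bar M_1$ is a $p'$-group, it fixes every eigenspace of $t$ in that copy. Ordering the eigenspaces in one copy from each $J$-orbit, we obtain a $J$-stable parabolic subgroup $\mathbf M\mathbf U$ of $\mathbf L$. The group $L_0\rtimes J$ acts on the Deligne--Lusztig variety
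$$\mathbf Y=\{y\in\mathbf L\cap\SL_n^{rf}:y^{-1}F(y)\in F(\mathbf U)\}.$$
The character $\xi$ occurs exactly once in its cohomology, which gives the extension.

\smallskip
\emph{Step 3. Blocks.}
Let $\hat K$ be the fibre product over $K^+$ of a central $p'$-extension defining $\alpha_{p'}$ and of the preimage of $K^+$ in $\BA/Z(H)_{p'}$. It is a central extension of $K^+$ on which $G^+$ acts, it receives a natural map from $H_1$, and $\CO_\alpha K$ is a quotient of $\CO[O^p(\hat K)]$. Let $\hat P$ and $\hat P'$ be the preimages of $P$ and $P'$. On central $p'$-elements we always fix the character given by $\alpha_{p'}$.

An extension of $\xi$ to $L_0\rtimes P'_\xi$ induces a $(\hat P,\hat P')$-bimodule. This bimodule gives defect preserving bijections $\Irr(\hat P'|\mu\nu)\to\Irr(\hat P|\theta\nu)$ for all $\nu\in\Irr(H_1/H_0)$. Call the extension \emph{good} if the lifts of $e_L$ and $e_M$ act in the same way on the bimodule. We show that the extensions from Step 2 with $J=P'$ are good, by an argument with relative traces in the manner of Kn\"orr \cite{Kn}.

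Let $\chi'$ correspond to $\chi$, and let $W'$ be a lattice affording $\chi'$. Lefschetz numbers do not depend on the prime $\ell$ \cite[Proposition 3.3]{DL}, so we may compute $\pm\chi$ from the $p$-adic cohomology of $\mathbf Y$. The finite subset $L_0\subseteq\mathbf Y$ contributes $\Ind\chi'$. By Rickard \cite{Ri}, the cohomology of $\mathbf Y\setminus L_0$ is computed by a bounded complex of direct summands of permutation modules on cosets of point stabilisers. A $p$-subgroup fixing a point $y$ has the form $\{(ymy^{-1},m):m\in Q\}$ with $Q\leq M_1$. If $A_M\leq Q$, then $y^{-1}F(y)\in\mathbf M\cap F(\mathbf U)=1$, and so $y\in L_0$. Thus $\pm\chi-\Ind\chi'$ is an integral combination of characters of direct summands of lattices induced from $W'|_Q$, where $A_M\not\leq Q$.

Put $c=|\hat P'|/\chi'(1)$. Then $c\cdot\mathrm{id}_{W'}$ is a trace from $1$ to $\hat P'$, and hence also to $QA_M$. Since $A_M$ acts by scalars and $p$ divides $|QA_M:Q|$, the map $(c/p)\,\mathrm{id}_{W'}$ is a trace from $1$ to $Q$. So $c/p$ times the identity of any of the above summands is a trace from $1$ to $\hat P$. The rank of the summand is therefore divisible in $\CO$ by $p|P:P'|\chi'(1)$. It follows that
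$$\pm\chi(e_L)\equiv(\Ind\chi')(e_L)=|P:P'|\,\chi'(e_L|_{\hat P'})\pmod{p|P:P'|\chi'(1)\CO}.$$
The truncation $e_L|_{\hat P'}$ reduces to $e_M$, and $\chi(1)_p=(|P:P'|\chi'(1))_p$. Hence $\chi$ lies in $e_L$ if and only if $\chi'$ lies in $e_M$.

\smallskip
\emph{Step 4. Some good extension of $\xi$ extends to $L_0\rtimes I$.}
Multiplying an extension by a linear character of $P'_\xi/\bar M_1$ composes the above bijections with the action of that character. So the good extensions form one coset of a group $\Xi$ of linear characters, and this coset is $I$-stable. Let $U/\bar M_1$ be the intersection of the kernels of the members of $\Xi$. The good extensions have a common restriction $\xi_U$ to $L_0\rtimes U$, which is $I$-stable. Conversely, every extension of $\xi_U$ to $L_0\rtimes P'_\xi$ is good.

The Clifford class of $\xi_U$ is trivial on a Sylow $p$-subgroup of $I/U$ by Step 1, because $U/\bar M_1$ is a $p'$-group. For any other prime, apply Step 2 to the product of $P'$ with the preimage of a Sylow subgroup of $I/\bar M_1$. By Step 3 the resulting extension restricts to $\xi_U$. So the class is trivial on all Sylow subgroups, and $\xi_U$ extends to $L_0\rtimes I$.

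\smallskip
\emph{Step 5. Conclusion.}
Induce these extensions to $L_0\rtimes G^+_{\tau,\omega}$, one for each orbit of characters $\xi$, and let $W$ be their sum. Let $M^\sharp$ be the stabiliser of $\omega$ in $L_0$, and put $A=M^\sharp_\xi/M_0$. Each $a\in A$ sends $\mu$ to $\mu\nu_a$, and $a\mapsto\nu_a$ is an isomorphism from $A$ onto the stabiliser of $\theta$ in $\Irr(L_1/L_0)$. So $\theta|_{L_0}$ has $|A|$ constituents $\theta_i$.

On $L_0\times M^\sharp_\xi$, the $\xi$-component of $W$ is $\sum_i\theta_i\otimes\mu_i^*$, where the $\mu_i$ extend the irreducible character $\mu|_{M_0}$. Conjugation by $m\in M_1$ multiplies such an extension by $a\mapsto\nu_a(m)^{\pm1}$. Thus $M_1$ permutes the $|A|$ extensions transitively, and each of them occurs exactly once. Both $\theta_i$ and $\mu_i$ have defect $d(\mu)+\log_p|A|-\log_p|H_1:H_0|$. Hence $W$ gives an equivariant, defect preserving bijection between the characters over $\lambda$ in $\CE(L_0,\omega)$ and those in $\Irr(M^\sharp|\CE(M_0,\omega))$.

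Now apply $(\dagger)$, with $R=L_0$, to the stabilisers of corresponding characters in $\bar L_0G_{\tau,\omega}$ and $G_{\tau,\omega}$. The resulting bimodule is generated by $W$. The idempotents $e_L$ and $e_M$ are central and are supported on $K\cap P$ and $K\cap P'$. By goodness they act in the same way on $W$, and hence on the whole bimodule. Clifford induction from $\bar L_0G_{\tau,\omega}$ to $G_\tau$ completes the proof.
\end{proof}

\begin{pro}\label{toral}
We have $\bk_e(\St(\CI))=0$.
\end{pro}

\begin{proof}
By Lemma \ref{jordan}, $\bk_e(\St(\CL))$ is the sum of
$$(-1)^{|\tau|}\,\bk\bigl(G_{\tau,\omega},e_M\,|\,\CE(M_0,\omega)\bigr)$$
over the $G$-orbits of pairs $(\tau,\omega)$ as in that lemma. A type contributes only if $\varphi$ agrees with $\lambda$ on $O_p(Z(H_0))$. In that case $\varphi\neq1$, and so $H(\omega)\neq H$.

Write $\tau$ as $H=L^{(0)}>L^{(1)}>\cdots$, and let $i$ be maximal such that $L^{(i)}\not\leq H(\omega)$. Delete $L^{(i)}\cap H(\omega)$ from $\tau$ if it is the next term, and insert it otherwise. This is an equivariant involution on the pairs $(\tau,\omega)$. It preserves $G_{\tau,\omega}$ and changes the sign.
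\end{proof}

We turn to the second part of \eqref{moebius}. We use the familiar description of subgroups of symplectic type (cf.\ \cite{AF}, \cite{An}). Let $V\leq\PGL_n(v)$ be nondegenerate of order $p^{2\gamma}$. Then $n=p^\gamma m$, and the centraliser of $V$ is $V\times\PGL_m(v)$. Taking $p$-th powers of preimages, modulo $p$-th powers of scalars, defines a linear form on $V$. An isomorphism between two such subgroups is induced by $\PGL_n(v)$ if and only if it preserves the alternating form and the linear form. These facts follow from Lang's theorem, since the preimage of $V$ has only one irreducible representation with the given central character. The group $E$ preserves both forms.

\begin{pro}\label{nontoral}
The function $\bk_e$ vanishes on the sum over $V$ in \eqref{moebius}.
\end{pro}

\begin{proof}
Let $V=\prod V_i$ be nondegenerate, with centraliser $\prod(V_i\times\PGL_{m_i}(v))$ in $\bar H$. Let $C$ be the centraliser in $K^+$ of the Sylow $p$-subgroup of the preimage of $V$ in $H$. Then $e_V=\Br_V(e)$ is supported on $C\cap K$, and $\St(\CA_{>V})=\St(C)$. Apply Lemma \ref{relative} to the stabiliser of $V$ and of a chain in $\CI_{\leq V}$. It shows that only blocks of $C$ of defect zero contribute. By \eqref{det} there are none unless all $m_i$ are prime to $p$, and in that case $\St(C)=1$.

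So write $n=p^\gamma m$ with $p\nmid m$. Let $\Theta$ be the virtual set for $\PGL_n(v)\rtimes E$ obtained by summing $\St(\CI_{\leq V})$ over the nondegenerate $V\leq\PGL_n(v)$ of order $p^{2\gamma}$. We must show that $\bk_e(\Theta^r)=0$. Here powers of virtual sets are defined by polynomial extension of $\Omega\mapsto\Omega^r$; thus the number of fixed points of a subgroup is a product over its orbits on the $r$ factors.

Suppose that a symplectic space $V$ carries a nonzero linear form, with kernel $l^\perp$ for a line $l$. Remove from $\CI_{\leq V}$ the lines $l'\not\leq l^\perp$. The rest is contracted by $I\geq I\cap l^\perp\leq(I\cap l^\perp)+l\geq l$. Hence, equivariantly for the stabiliser of the form,
\begin{equation}\label{lines}
\St(\CI_{\leq V})=-\sum_{l'}\St(\CI_{\leq(l+l')^\perp}).
\end{equation}
The lines $l'$ form one orbit, with stabiliser $\Sp((l+l')^\perp)$.

Therefore $\Theta=\Theta_0-\Theta_1$, where $\Theta_j$ is induced from $\St(\CI_{\leq V'})$. For $j=0$ the linear form is zero, $V'=V$, and we induce from the stabiliser of $V$. For $j=1$ it is nonzero, $V'=(l+l')^\perp$, and we induce from the stabiliser of $(V,l')$. Let $I\subseteq\{1,\dots,r\}$, and let $G'$ be a subgroup of $G$ which contains $G_0$ and stabilises $I$. Denote by $\Phi(G',I)$ the value of $\bk_e$, formed with $G'$ in place of $G$, on $\prod_{i\notin I}\Theta_0\times\prod_{i\in I}\Theta_1$. It suffices to show that $\Phi(G',I)$ is independent of $I$. For then expansion of the $r$-th powers gives
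$$\bk_e((\Theta_0-\Theta_1)^r)=\bk_e((\Theta_0-\Theta_0)^r)=0.$$

In both cases the stabiliser has $\Sigma=V'\rtimes\Sp(V')$ as a normal subgroup. It induces only inner automorphisms on $\Sigma$, and $Z(\Sigma)=1$, so $\Sigma$ is a direct factor. As $p\geq5$, the group $\Sigma$ is perfect and hence lies in $S$, and $\Sp(V')$ has trivial Schur multiplier. Each of the relevant stabilisers in $G'$ thus has the form $(\prod\Sigma_i)\rtimes R$, where $R$ permutes the factors by fixed identifications and contains the support of $e_V$. Since $\prod\Sigma_i$ is perfect, $\alpha$ is there the product of a tensor induced class and a class inflated from $R$. By the character theory of wreath products, $\Phi(G',I)$ depends on the virtual $\Sigma$-sets $\St(\CI_{\leq V'})$ only through the polynomials
$$\kappa=\bk_1(\St(\CI_{\leq V'})),$$
computed for the twisted group $\Sigma$. Indeed this holds for genuine $\Sigma$-sets, and the dependence is polynomial.

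The poset $\CI_{\leq V'}$ is the building of $\Sp(V')$, so $\St(\CI_{\leq V'})=\St(\Sp(V'))$. By the ordinary conjecture, the corresponding sum for the group $\Sp(V')$ is $1$, the contribution of the Steinberg character. Let $|V'|=p^{2\gamma'}$.

Suppose first that $\lambda$ is trivial on the scalars of order $p$. Then $p^2$ divides $n$, so $\gamma'\geq1$, and $\alpha$ is trivial on $\Sigma$. There are two orbits of characters of $V'$, and \eqref{lines} gives $\kappa=x^{2\gamma'}(1-1)=0$. So all $\Phi(G',I)$ are zero.

Otherwise $V'$ has a unique irreducible character, of defect $\gamma'$, and $\kappa=x^{\gamma'}$. This is also the polynomial of the $\Sigma$-set $\Sigma/V'$. We may therefore replace $\Theta_j$ by the set of conjugates of the inclusion map $\iota_j\colon V^j\to\PGL_n(v)$ of one subgroup of the relevant kind.

We choose these subgroups as follows. Let $z$ generate the Sylow $p$-subgroup of $\GL_1(v)$, and let $\zeta$ have order $p$. In $\GL_p(v)$ take $y=\diag(1,\zeta,\dots,\zeta^{p-1})$, the cyclic permutation matrix $w$, and $w'=w\diag(z,1,\dots,1)$. Let $V^0$ be the image of the tensor product of $\gamma$ copies of $\langle y,w\rangle$. Obtain $V^1$ by replacing $w$ with $w'$ in the first copy. Then $F_u$ fixes the given generators of $V^0$. Put $c=z^{(u-1)/p}$. A diagonal matrix $h$ with the entries $c^i$, $|i|\leq(p-1)/2$, in a suitable order conjugates $F_u(w')$ to $cw'$. So $hF_u$ fixes $\iota_1$, and $\det h=1$.

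Let $\Pi$ be the standard monomial Sylow $p$-subgroup of $\GL_{p^\gamma}(v)$, which contains all these matrices. Put $\Pi_0=\Pi\cap\SL_{p^\gamma}(v)$ and
$$\Lambda=(\bar\Pi\times\PGL_m(v))\rtimes E.$$
Then $\Lambda$ contains the stabilisers of $\iota_0$ and $\iota_1$, and $S\Lambda=\PGL_n(v)\rtimes E$. In computing $\Phi(G',I)$ we may thus replace $G'$ by $G'\cap(\Lambda\wr\FS_r)$ and use only the $\Lambda$-conjugates of the $\iota_j$. For all of them, $e_V$ is the truncation of $e$ to the normal $p'$-subgroup $(\PGL_m(v)\rtimes E_{p'})^r$, which centralises $\Pi^r$.

Consider the pairs $(\iota,\mu)$, where $\iota$ is a $\Lambda$-conjugate of $\iota_j$ with image $V$, and $\mu$ is an irreducible character of the twisted group $V\cap S$. If $V^j\leq S$, then $\mu$ is unique. If not, then $j=1$ and $V^1\cap S$ is the hyperplane orthogonal to $y$. It has $p$ characters, which are permuted regularly by $w'$ and are fixed by $hF_u$. In all cases $d(\mu)=\gamma$. Moreover $\bar\Pi/\bar\Pi_0$ acts regularly on the set of $\bar\Pi_0$-orbits of pairs, and $\PGL_m(v)\rtimes E$ fixes the orbit of a pair $(\iota_j,\mu_j)$. So the sets of orbits for $j=0$ and $j=1$ are isomorphic $\Lambda$-sets.

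Let $T_j$ be the stabiliser of $(\iota_j,\mu_j)$ in $\Lambda$. The character $\mu_0\otimes\mu_1^*$ extends to
$$\{(g,t)\in\Pi_0\rtimes T_1:\bar gt\in T_0\}$$
with $\PGL_m(v)\rtimes E_{p'}$ acting trivially, because the remaining quotient is cyclic. Take the tensor product of these extensions over $i\in I$, with the identity correspondence in the other factors. It extends to the wreath product, and conjugation by $\Pi^r$ transports it to all other pairs. By $(\dagger)$, corresponding pairs have equal Clifford classes, compatibly with $e_V$. Hence $\Phi(G',I)=\Phi(G',\emptyset)$.
\end{proof}

By \eqref{moebius} and Propositions \ref{toral} and \ref{nontoral} we have $\bk_e(\St(N^+))=0$. This contradicts \eqref{nonzero} and proves Theorem \ref{main}.

\begin{rem}
We have not proved Theorem \ref{main} for $p=2$ or $p=3$. At these primes Theorem \ref{allp} leaves further components, among them the covers of $E_6(q)$ and ${}^2E_6(q)$ for $p=3$, the spin groups for $p=2$, and covers of sporadic groups. The proof of Proposition \ref{nontoral} also uses $p\geq5$. For these two primes, the passage from the ordinary conjecture to the Alperin--McKay conjecture rests on \cite{KL}.
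\end{rem}

\begin{rem}
Theorem \ref{main} is not an implication for one group at a time. Proposition \ref{square} applies the ordinary conjecture to a central extension of $G\times_{G/K}G$, which is larger than $G$.
\end{rem}

\end{document}
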